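\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\dep}{depth}
\newcommand{\OLP}{\textsc{Ordered Level Planarity}}
\newcommand{\BB}{\textsc{Boolean Betweenness}}
\newcommand{\SAT}{\textsc{3-Satisfiability}}
\title{Ordered Level Planarity and Boolean Betweenness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the complexity dichotomy of Klemz and Rote for \OLP,
the problem of joining vertices with fixed positions by non-crossing
$y$-monotone edges. The core of the dichotomy is $\mathcal{NP}$-hardness for
maximum degree~$2$ and level-width~$2$. The original proof starts from
\textsc{Planar Monotone 3-Satisfiability}, routes edges through a system of
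tunnels, and lowers the level-width in a second reduction. Our proof starts from
ordinary \SAT. Each variable is a V-shaped path that lies to the left or to the
right of one central path, and each constraint is checked by five $y$-monotone
paths. The instances have linear size, and they have level-width~$2$ from the
outset.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the theorem of Klemz and Rote~\cite{KR} on the
complexity of \OLP. We begin with the definitions, going from the general problem
to the constrained one, and then review the known reductions.

\textbf{Level Planarity:}
Let $G=(V,E)$ be a directed graph and let $\gamma\colon V\to\{0,\dots,h\}$ be a
surjection that strictly increases along every edge. The pair $(G,\gamma)$ is a
\emph{level graph}, the sets $V_i=\gamma^{-1}(i)$ are its \emph{levels}, and
$\lambda=\max_i|V_i|$ is its \emph{level-width}. It is \emph{proper} if all edges
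join consecutive levels. We write $\Delta$, $\Delta^+$ and $\Delta^-$ for the
maximum degree, out-degree and in-degree. In a \emph{level planar drawing}, each
vertex~$v$ lies on the line $y=\gamma(v)$ and the edges are non-crossing, strictly
$y$-monotone curves. J\"unger, Leipert and Mutzel~\cite{JLM} showed that the
existence of such a drawing can be decided in linear time for every level graph,
proper or not.

\textbf{Ordered Level Planarity:}
An \emph{ordered} level graph $\mathcal G=(G,\gamma,\chi)$ comes with a map~$\chi$
that numbers the vertices of each level~$V_i$ by $0,\dots,|V_i|-1$. An
\emph{ordered} level planar drawing, or simply a \emph{drawing}, of~$\mathcal G$
is a level planar drawing with each vertex~$v$ at $(\chi(v),\gamma(v))$. \OLP\ is
the problem of deciding whether a drawing exists. As noted in~\cite{KR}, only the
order of the coordinates matters.

\begin{observation}\label{obs:order}
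Suppose that $G$ can be drawn with non-crossing, strictly $y$-monotone edges such
that the levels lie on horizontal lines in the order given by~$\gamma$, and the
vertices of each level appear in the order given by~$\chi$. Then $\mathcal G$ has
a drawing.
\end{observation}

\textbf{Earlier Reductions:}
Klemz and Rote~\cite{KR} reduce from \textsc{Planar Monotone
3-Satisfiability}~\cite{BK}. They turn a rectilinear layout of the formula into
clause gadgets, which are connected by tunnels to nested variable gadgets. The
tunnels create wide levels, and a second reduction splits these into levels of
width~$2$. Independently, Br\"uckner and Rutter~\cite{BR} used plug and socket
gadgets to prove the hardness of the more general \textsc{Constrained Level
Planarity}, where the levels are only partially ordered. That problem can in turn
be reduced to \OLP; see Lauerbach~\cite{Lau}, who adapts a reduction by Sieper.
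Bla\v zej, Klemz, Klesen, Sieper, Wolff and Zink~\cite{BKKSWZ} generalized the
plugs and sockets to show that \OLP\ is XNLP-complete when parameterized by the
number of levels. Their instances have few levels, and these are wide.

\textbf{Main results:}
We prove the following theorem.

\begin{theorem}[Klemz and Rote~\cite{KR}]\label{thm:main}
\OLP\ is $\mathcal{NP}$-complete, and it remains so for instances with $\Delta=2$
and $\lambda=2$. It is solvable in linear time if $\lambda=1$, if
$\Delta^+=\Delta^-=1$, or if the instance is proper.
\end{theorem}

The new part is the hardness proof, which assumes only the
$\mathcal{NP}$-hardness of \SAT~\cite{Karp}. It needs no planar formula, no
tunnels and no splitting of levels, and the size of its instances is linear rather
than quadratic. In Section~\ref{sec:strands} we describe instances with
$\Delta,\lambda\le2$ for which finding a drawing amounts to choosing one linear
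order. Section~\ref{sec:olp} contains the reduction. Membership in $\mathcal{NP}$
and the tractable cases are handled as in~\cite{KR}, including the appeal
to~\cite{JLM} for $\lambda=1$. These routine arguments and the proof of
Observation~\ref{obs:order} are written out in Appendix~\ref{app:omitted}.

Three ingredients come from earlier work. Angelini, Da Lozzo, Di Battista, Frati
and Roselli~\cite{ADDFR} encode a linear order by long paths when they reduce
\textsc{Betweenness}~\cite{Opa} to \textsc{T-Level Planarity}. Order constraints
are moved to separate levels in the reductions of~\cite{Lau}. Nested peaks, and
long edges that must pass a peak on one side, occur in the variable gadgets
of~\cite{KR}. What we add is a constraint gadget that can be nested around a
single central path, together with variable gadgets that each span an entire side
of this path. Every constraint can then refer to every variable, so the formula
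need not be planar.

\section{Strand Systems}
\label{sec:strands}

A \emph{strand system} is a finite set~$S$ of \emph{strands} together with a list
of $k$ \emph{precedences} $s\prec t$, each between two distinct strands. Every
strand has a \emph{height} and a \emph{depth}, which are positive integers. At
most two strands have the same height, at most two have the same depth, and no two
agree in both. Two strands of equal height form a \emph{cap}, and two strands of
equal depth form a \emph{cup}. A linear order~$<$ on~$S$ is \emph{valid} if
\begin{itemize}
\item[(P)] $s<t$ for every precedence $s\prec t$;
\item[(H)] every strand between the two strands of a cap has smaller height than
they do;
\item[(D)] every strand between the two strands of a cup has smaller depth than
they do.
\end{itemize}

\begin{lemma}\label{lem:strands}
Given a strand system, one can construct in polynomial time an ordered level graph
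with $\Delta\le2$, $\lambda\le2$ and $O(|S|+k)$ vertices that has a drawing if and
only if the system has a valid order.
\end{lemma}

\begin{proof}
We represent each strand~$s$ by a directed path from level $-\dep(s)$ to level
$k+\hgt(s)$; see Figure~\ref{fig:example}. The two paths of a cap share their top
vertex, and those of a cup share their bottom vertex. For $q=1,\dots,k$, if the
$q$-th precedence is $s\prec t$, then level~$q$ consists of an inner vertex of~$s$
followed by an inner vertex of~$t$. There are no other vertices, so
$\Delta,\lambda\le2$. By Observation~\ref{obs:order}, we may renumber the nonempty
levels as $0,\dots,h$ afterwards and disregard the exact $x$-coordinates.

Given a drawing, let $<$ be the order in which the strands cross the line $y=0$.
If $s<t$, then by continuity $s$ is strictly left of~$t$ on every horizontal line
that meets both, except at a shared end vertex. This gives~(P). If (H) failed,
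there would be strands $s<t<s'$ such that $s$ and $s'$ share their top vertex~$v$
and $t$ ends above~$v$. On the level of~$v$, the strand~$t$ would be both right
and left of~$v$, which is impossible. Condition~(D) is symmetric.

Given a valid order, we put the strands on vertical lines in this order.
Strand~$s$ follows its line from $y=-\dep(s)+\frac12$ to $y=k+\hgt(s)-\frac12$ and
continues by straight segments to its end vertices. An unshared end vertex is
placed on the line of its strand, and a shared one midway between the two lines.
By~(P), each level is ordered correctly. A crossing would have to involve a
slanted segment of a cap or cup. The only other strands that reach the $y$-range
of the slanted segments of a cap are those of greater height. They are vertical
there, and by~(H) they pass outside the cap. The same holds for cups by~(D).\qed
\end{proof}

\begin{figure}[tb]
\centering
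\begin{tikzpicture}[x=0.66cm,y=0.22cm]
\fill[black!10] (0.4,-1.5) rectangle (17.6,1.5);
\foreach \xx/\nm/\hh/\xt/\dd/\xb/\cc in {%
1/{\ell_1}/1/1/9/3/gray,
2/{e_2}/12/7/8/2/red,
3/{a_1}/10/3/1/3.5/blue,
4/{b_1}/8/6.5/1/3.5/blue,
5/{r_1}/2/5/9/3/gray,
6/{p}/7/6/12/6/black,
7/{\ell_3}/5/7/11/12/gray,
8/{\ell_2}/3/8/10/12/gray,
9/{c_1}/8/6.5/2/9/blue,
10/{d_1}/9/10.5/3/10/blue,
11/{e_1}/9/10.5/4/11/blue,
12/{d_2}/12/7/7/12/red,
13/{c_2}/11/13.5/6/13/red,
14/{b_2}/11/13.5/5/14.5/red,
15/{a_2}/13/15/5/14.5/red,
16/{r_2}/4/16/10/12/gray,
17/{r_3}/6/17/11/12/gray}{
  \draw[thick,color=\cc] (\xb,{-2-\dd}) -- (\xx,{-1.5-\dd})
     -- (\xx,{1.5+\hh}) -- (\xt,{2+\hh});
  \fill[color=\cc] (\xb,{-2-\dd}) circle (1.4pt);
  \fill[color=\cc] (\xt,{2+\hh}) circle (1.4pt);
  \node[fill=black!10,inner sep=1pt] at (\xx,0) {\small$\nm$};
}
\end{tikzpicture}
\caption{A valid order and its drawing. The levels of the precedences lie in the
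shaded strip and are not shown. The system is that of Lemma~\ref{lem:core} for the
triples $(u_1,u_3,u_2)$ and $(u_3,u_2,u_1)$ with $F=u_1$ and $T=u_2$. The order
represents the values $0,1,1$ for $u_1,u_2,u_3$.}
\label{fig:example}
\end{figure}

\section{Ordered Level Planarity}
\label{sec:olp}

We first rewrite \SAT\ in a convenient form. An instance of \BB\ consists of
variables $u_1,\dots,u_n$, two of which are distinguished as $F$ and~$T$, and $m$
triples of variables. A \emph{solution} is an assignment~$\alpha$ of values in
$\{0,1\}$ such that $\alpha(F)=0$, $\alpha(T)=1$ and
\[
\alpha(y)\in\{\alpha(x),\alpha(z)\}\qquad\text{for every triple }(x,y,z).
\]
This problem falls under Schaefer's dichotomy~\cite{Sch}, but its
$\mathcal{NP}$-hardness is easy to see directly. Given a formula with three
literals per clause, we take $F$, $T$ and all literals as variables. For each pair
of opposite literals $v,\bar v$ we add the triples $(v,F,\bar v)$ and
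$(v,T,\bar v)$, which hold exactly if $v$ and $\bar v$ get different values. For
each clause $x\vee y\vee z$ we add a new variable~$w$ and the triples $(x,w,y)$
and $(w,T,z)$. The first says that $w$ copies $x$ or~$y$, and the second says that
$w$ or~$z$ has value~$1$. Hence a suitable value for~$w$ exists exactly if the
clause is satisfied.

\begin{lemma}\label{lem:core}
Given an instance of \BB, one can construct in polynomial time a strand system
with $2n+5m+1$ strands and $10m+2$ precedences that has a valid order if and only
if the instance has a solution.
\end{lemma}

\begin{proof}
\textbf{Overview:}
The deepest strand is the \emph{pole}~$p$. Its left side stands for~$0$ and its
right side for~$1$. No cup can pass below the pole, so a cup stores a value. Caps
can pass above the pole, and we use them to check the triples.

\textbf{Variable and triple gadgets:}
For each variable~$u_j$ we create two strands $\ell_j,r_j$. For the $i$-th triple
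$(x,y,z)$ we create five \emph{triple strands} $a_i,b_i,c_i,d_i,e_i$ and
\emph{label} them with $x,x,y,y,z$, respectively. The heights and depths are as
follows, where $H_i=2n+3i$.
\[
\renewcommand{\arraystretch}{1.2}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{l|cc|c|ccccc}
 & \ell_j & r_j & p & a_i & b_i & c_i & d_i & e_i\\ \hline
\hgt & 2j-1 & 2j & 2n+1 & H_i+1 & H_i-1 & H_i-1 & H_i & H_i\\
\dep & 4m+j & 4m+j & 4m+n+1 & 4i-3 & 4i-3 & 4i-2 & 4i-1 & 4i
\end{array}
\]
Thus the cups are $\{\ell_j,r_j\}$ and $\{a_i,b_i\}$, and the caps are
$\{b_i,c_i\}$ and $\{d_i,e_i\}$. The precedences are
\[
\ell_j\prec s\prec r_j\qquad\text{for every triple strand $s$ with label $u_j$,}
\]
together with $r_j\prec p$ for $u_j=F$ and $p\prec\ell_j$ for $u_j=T$.

\textbf{Correctness:}
Let $<$ be a valid order. By~(D), the strands $\ell_j$ and $r_j$ lie on the same
side of~$p$. Set $\alpha(u_j)=0$ if this is the left side and $\alpha(u_j)=1$
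otherwise. By~(P), we have $\alpha(F)=0$ and $\alpha(T)=1$, and each triple strand
lies on the side given by the value of its label.

Suppose that the $i$-th triple $(x,y,z)$ is violated, that is,
$\alpha(x)=\alpha(z)\ne\alpha(y)$. Then $a_i,b_i,e_i$ lie on one side of~$p$ and
$c_i,d_i$ lie on the other. We derive a contradiction from (H) and~(D). These
conditions are invariant under reversing the order, so we may assume that
$a_i,b_i,e_i$ are on the left. Since $e_i<c_i$ and $e_i$ is higher than the cap
$\{b_i,c_i\}$, we get $e_i<b_i$. Since $a_i<d_i$ and $a_i$ is higher than the cap
$\{d_i,e_i\}$, we get $a_i<e_i$. Hence
\[
a_i<e_i<b_i .
\]
But $e_i$ is deeper than the cup $\{a_i,b_i\}$, contradicting~(D). So $\alpha$ is
a solution.

Conversely, let $\alpha$ be a solution, and give each triple strand the value of
its label. Along the sequence $a_i\,b_i\,c_i\,d_i\,e_i$ the value changes at most
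once, because the $i$-th triple is satisfied. Hence this sequence or its reverse
is a concatenation $L_iR_i$, where all strands in~$L_i$ have value~$0$ and all
strands in~$R_i$ have value~$1$. One of the two parts may be empty. We start with
\[
L=L_m\cdots L_2L_1\qquad\text{and}\qquad R=R_1R_2\cdots R_m .
\]
For $j=1,\dots,n$ in turn, we replace $L$ by $\ell_j\,L\,r_j$ if $\alpha(u_j)=0$,
and we replace $R$ by $\ell_j\,R\,r_j$ if $\alpha(u_j)=1$. We claim that the
resulting order $L\,p\,R$ is valid; see Figure~\ref{fig:example}.
\begin{itemize}
\item[(P)] The cup $\{\ell_j,r_j\}$ encloses all triple strands of value
$\alpha(u_j)$, including those with label~$u_j$. The cup of~$F$ is left of~$p$,
and the cup of~$T$ is right of~$p$.
\item[(H)] The two strands of a cap of the $i$-th triple are consecutive in
$L_iR_i$. So they can enclose only the pole, strands of variables, and strands of
triples with index less than~$i$. All of these have height at most $H_i-2$.
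\item[(D)] The strands $a_i$ and $b_i$ have the same value, so they are
consecutive in $L\,p\,R$. The cup $\{\ell_j,r_j\}$ encloses only triple strands
and strands of variables with index less than~$j$. All of these have depth less
than $4m+j$.\qed
\end{itemize}
\end{proof}

By Lemmas~\ref{lem:strands} and~\ref{lem:core}, \OLP\ is $\mathcal{NP}$-hard for
$\Delta=\lambda=2$. The remaining claims of Theorem~\ref{thm:main} are collected
in the next lemma, which is proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:easy}
\OLP\ belongs to $\mathcal{NP}$. It is solvable in linear time if $\lambda=1$, if
$\Delta^+,\Delta^-\le1$, or if the instance is proper.
\end{lemma}

\appendix

\section{Omitted Proofs}
\label{app:omitted}

\begin{proof}[of Observation~\ref{obs:order}]
An increasing piecewise linear change of the $y$-coordinate puts each level~$V_i$
on the line $y=i$. Choose increasing piecewise linear bijections
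$f_i\colon\mathbb R\to\mathbb R$ that send the $x$-coordinate of each $v\in V_i$
to~$\chi(v)$. For $0\le i<h$ and $0\le\tau\le1$, map the point $(x,i+\tau)$ to
$\bigl((1-\tau)f_i(x)+\tau f_{i+1}(x),\,i+\tau\bigr)$; if $h=0$, just apply~$f_0$.
This map is continuous and injective, preserves $y$-coordinates, and moves every
vertex to its prescribed position.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:easy}]
\textbf{Level-width 1:}
By Observation~\ref{obs:order}, the instance has a drawing exactly if $(G,\gamma)$
has a level planar drawing. This can be tested in linear time~\cite{JLM}.

\textbf{In- and out-degree at most 1:}
The components of~$G$ are directed paths, possibly single vertices. We form a
digraph~$D$ on the components, with an arc from $P$ to~$Q$ whenever a vertex
of~$P$ immediately precedes a vertex of~$Q$ on some level. It has at most $|V|$
arcs, so it can be built and tested for cycles in linear time. We claim that a
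drawing exists exactly if $D$ is acyclic. If $D$ is acyclic, we put the paths on
vertical lines in a topological order and apply Observation~\ref{obs:order}.

The converse is a standard fact about disjoint monotone curves. Given a drawing,
write $P\lhd Q$ if some horizontal line meets $P$ to the left of~$Q$. This
relation contains~$D$, and it is asymmetric because the paths do not cross.
Suppose that it has a cycle, and take a shortest one, which has length at
least~$3$. Let $P\lhd Q\lhd R$ be consecutive on this cycle, where $Q$ has the
lowest top vertex among the paths of the cycle. Each of $P$ and~$R$ shares a
$y$-coordinate with~$Q$ and ends no lower than~$Q$. So both meet the horizontal
line through the top vertex of~$Q$, with $P$ on its left and $R$ on its right.
Thus $P\lhd R$, which gives a shorter cycle, a contradiction.

\textbf{Proper instances:}
Two edges $(u,v)$ and $(u',v')$ with $\gamma(u)=\gamma(u')$, $\chi(u)<\chi(u')$
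and $\chi(v)>\chi(v')$ must cross. If there is no such pair, then straight edges
give a drawing. To test this in linear time, we radix sort the edges $(u,v)$ by
$(\gamma(u),\chi(u),\chi(v))$ and check that $\chi(v)$ never decreases between
consecutive edges with the same~$\gamma(u)$.

\textbf{Membership in $\mathcal{NP}$:}
We subdivide each edge on every level that it passes, and we guess an order of
each enlarged level that extends the given one. The result is a proper instance of
polynomial size, which we test as above. By Observation~\ref{obs:order}, some
guess succeeds exactly if the original instance has a drawing.\qed
\end{proof}

\end{document}
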